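\documentclass[preprint,pre]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Sharp energy threshold for localization in the Peyrard-Bishop DNA model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much energy must be given to $n$ consecutive oscillators of the Peyrard-Bishop chain for part of it to stay in place. For large $n$ and initial profiles with $o(n)$ turning points, we prove that the threshold is $\pi^2/(4n)$ for every value of the Morse parameter $\mu>0$. Below the threshold, every such initial condition disperses in a time of order $n^2$. Above it, a bell-shaped kick retains a fixed fraction of its energy for a time at least of order $n^3$. At energy $8/n$ we obtain a lifetime exponent that grows like $\mu^2$ and equals $41$ at the biological value $\mu=6.3$. For arbitrary profiles we show that the threshold is still of order $1/n$. The proofs assume neither weak coupling nor the correspondence conjecture.
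\end{abstract}

\maketitle

\section{Introduction}

The two strands of DNA open locally well below the melting temperature, and one proposed explanation is that vibrational energy can remain trapped on a short stretch of base pairs. The Peyrard-Bishop chain \cite{PB} is a simple model in which to test this idea. De Luca, Drigo Filho, Ponno and Ruggiero \cite{DDPR} asked when energy placed on $n$ consecutive oscillators stays near them. They assumed the correspondence conjecture \cite{FW}, by which the isolated group must oscillate at frequencies outside the linear band. From it they predicted a minimum Morse parameter $\mu=2.25$, and critical energies near $1$ for $n=1$ and $0.78$ for $n=3$. In this work we prove an asymptotically exact law for large groups,
\begin{equation}
E_c(n)\simeq \frac{\pi^2}{4n}, \label{law}
\end{equation}
in the sense made precise in Sec.~\ref{sec2}. The law holds for every $\mu>0$, so large groups have no minimum Morse parameter.

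We use the normalization of Ref.~\cite{DDPR} on the infinite chain. The Hamiltonian is $H=\sum_j e_j$, with on-site energies
\begin{equation}
e_j=\frac{p_j^2}{2}+\frac{(\xi_{j+1}-\xi_j)^2+(\xi_j-\xi_{j-1})^2}{4}+\frac{\mu^2}{2}\left(e^{-\xi_j}-1\right)^2 ,
\end{equation}
and its conserved value is denoted by $E$. The linear frequencies
\begin{equation}
\omega(k)=\sqrt{\mu^2+4\sin^2(k/2)}
\end{equation}
fill the dispersive band $[\mu,\nu]$, where $\nu=\sqrt{\mu^2+4}$.

Rigorous work on such chains has concentrated on breathers, the localized periodic orbits. They exist at weak coupling, that is, at large $\mu$ \cite{MA}, where stability over exponentially long times is known \cite{Bam,PPP}. James, S\'anchez-Rey and Cuevas \cite{JSC} constructed small breathers under the condition $\mu>2/\sqrt3$, the weakest condition on $\mu$ that we know of. Their energy can be arbitrarily small, as predicted in Ref.~\cite{FKM}. Breathers occupy infinitely many sites, however, and do not determine the threshold at a given $n$. For data on finitely many sites of the discrete nonlinear Schr\"odinger lattice there is a sufficient condition for trapping, based on the sign of the Hamiltonian \cite{KEDS,KKFA}. We shall see that this criterion cannot reach (\ref{law}). For the integrable nonlinear Schr\"odinger equation (NLS), a soliton requires an initial area larger than $\pi/2$ \cite{ZS,Kiv,KS}, a rule that was compared with the lattice criterion in Ref.~\cite{KEDS}.

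The constant in (\ref{law}) comes from this area rule. Our contribution is to prove that it governs the chain, which does not follow from the approximation theorems known to us. The justification of NLS for oscillator chains \cite{GM} requires smooth envelopes and ends at the dispersive time $O(n^2)$. We go beyond this time by following one scattering coefficient instead of the whole solution. The continuum limits of Schr\"odinger lattices in Refs.~\cite{KOVW,Ouy} allow rough envelopes at both band edges, but they start from a fixed, frequency-truncated profile. A lower bound on $E_c$ must cover data that change with $n$ and excite every wave number, including the inflection points of $\omega$, where dispersion is weakest. Section~\ref{sec3} supplies the estimate needed for this.

\section{The localization threshold revisited}\label{sec2}

An $n$-site initial condition is a nonzero state that vanishes outside $-n/2<j\le n/2$. We measure localization by the fraction of the energy left in a fixed window,
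\begin{equation}
F_R(t)=\frac1E\sum_{|j|\le Rn}e_j(t).
\end{equation}
For a real, even $f\in C_c^\infty(-\frac12,\frac12)$, the \emph{kick} of shape $f$ is
\begin{equation}
\xi_j(0)=0,\qquad p_j(0)=\frac{\sqrt2}{n}f(j/n). \label{kick}
\end{equation}
Its energy satisfies $nE\to M\equiv\int f^2$. Let $m$ be the smallest integer $m\ge2$ with $(m+1)\mu\le m\nu$, so that $m=\max\{2,\lceil\mu(\mu+\nu)/4\rceil\}$. We prove the following four statements for every $\mu>0$.

\medskip
(i) \emph{If $\int f>\pi/2$, there are $\theta,R,c>0$ such that, for all large $n$, the kick has $F_R(t)\ge\theta$ for $0\le t\le cn^3$.}

(ii) \emph{If $\int(f'^2-f^4)<-M^3/48$, the same holds for $0\le t\le cn^{2m-1}$.}

(iii) \emph{Fix $A<\pi^2/4$, a sequence $s_n=o(n)$, and any $\theta,R>0$. There is a $\tau$ such that the following holds for all large $n$. Every $n$-site initial condition with $E\le A/n$, whose profiles $\xi_j$ and $p_j$ each consist of at most $s_n$ monotone pieces, has $F_R(t)<\theta$ at some time $t\in[0,\tau n^2]$. The same conclusion holds for the kicks of a fixed shape with $\int|f|<\pi/2$.}

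(iv) \emph{There is an $A_0>0$, depending only on $\mu$, such that the conclusion of (iii) holds for all $n$-site initial conditions with $E\le A_0/n$.}
\medskip

A bell-shaped $f$ close in $L^2$ to a constant slightly above $\pi/2$ satisfies (i), with $M$ as close to $\pi^2/4$ as we wish. Statements (i) and (iii) together are therefore the meaning of Eq.~(\ref{law}). The condition in (ii) holds for $f=4\cos\pi X$, where $M=8$ and $8\pi^2-96<-32/3$. It then also holds for smooth, compactly supported approximations of this function in $H^1$.

Below, $\varepsilon=1/n$, $(\nabla w)_j=w_{j+1}-w_j$, and $C$ denotes constants independent of $n$. The slow variables are
\begin{equation}
X=\varepsilon j,\qquad T=\varepsilon^2t/(2\mu).
\end{equation}

\subsection{Normal form of the infinite chain}

Let $\Omega$ be the Fourier multiplier $\omega(k)$ and put $z=(\Omega^{1/2}\xi+i\Omega^{-1/2}p)/\sqrt2$. Then $i\dot z=\partial H/\partial\bar z$, and the quadratic part of $H$ is $\langle z,\Omega z\rangle$. At small energy the solution is global and $\|z\|_2^2$ is comparable to $E$.

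The powers of $\Omega$ have rapidly decreasing kernels. Hence each Taylor term of $H$ is a finite sum of \emph{local monomials}
\begin{equation}
\sum_j\sum_{a\in\mathbb Z^r}c_a\,z^{\sigma_1}_{j+a_1}\cdots z^{\sigma_r}_{j+a_r},\qquad z^+=z,\quad z^-=\bar z,
\end{equation}
with rapidly decreasing $c_a$. Equivalently, each has a smooth Fourier symbol on the torus $k_1+\dots+k_r=0$ (mod $2\pi$). Such sums are closed under Poisson brackets. We call $q=\sum\sigma_l$ the charge of the monomial; those with $q=0$ commute with $\|z\|_2^2$. A step of canonical perturbation theory removes a monomial by dividing its symbol by $D=\sum\sigma_l\omega(k_l)$.

If $q\ne0$ and $3\le r\le2m$, then $D$ never vanishes. To see this, suppose that there are $r_+$ plus signs and $r_-<r_+$ minus signs, so that $r_-\le m-1$. The case $r_-=0$ is clear. The case $r_-=1$ follows by iterating
\[
\omega(k)+\omega(k')\ge\sqrt{4\mu^2+4\left(|\sin\tfrac k2|+|\sin\tfrac{k'}2|\right)^2}>\omega(k+k').
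\]
For $2\le r_-<m$ we have $D\ge(r_-+1)\mu-r_-\nu>0$.

We thus remove all charged terms up to degree $2m$. In degrees $2m+1$ and $2m+2$ we use a smooth even cutoff to remove only their parts near $k=0$, where $D\approx q\mu$. On the torus, $\sum_{l<l'}|e^{ik_l}-1|^2|e^{ik_{l'}}-1|^2$ vanishes only at $k=0$. Each remaining charged symbol of these two degrees is therefore a sum of smooth multiples of $(e^{ik_l}-1)(e^{ik_{l'}}-1)$. Its monomial is bounded by $C\|z\|_\infty^{r-2}\|\nabla z\|_2^2$.

Let $z=\Phi(w)$ be the composition of the finitely many time-one flows used. It commutes with lattice translations and with $j\to-j$. Treat $w$ and $\bar w$ as independent variables. The generating vector fields have derivatives of norm $O(\|w\|_\infty)$ on both $\ell^2$ and $\ell^\infty$. Hence $\Phi^{\pm1}$ are holomorphic on $\{w\in\ell^2:\|w\|_\infty<\delta_0\}$ for some $\delta_0>0$, with $\|D\Phi^{\pm1}-1\|\le C\|w\|_\infty$. Comparing $z$ with zero and with its translate gives
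\begin{equation}
\|w-z\|_2\le C\|z\|_\infty\|z\|_2,\qquad \|\nabla(w-z)\|_2\le C\|z\|_\infty\|\nabla z\|_2. \label{close}
\end{equation}

The transformed vector field is bounded by $C\|w\|_2$ on this domain. Cauchy's estimate along the complex line through $w$ bounds its Taylor term of degree $s$ by $C(\|w\|_\infty/\delta_0)^{s-1}\|w\|_2$. With $N=\|w\|_2^2$ we obtain
\begin{align}
i\dot w&=\Omega w+\Gamma(w)+\mathcal R(w),\qquad \|\mathcal R\|_2\le C\|w\|_\infty^3\|w\|_2, \label{eqw}\\
H&=\langle w,\Omega w\rangle+\tfrac12\langle w,\Gamma(w)\rangle+O(\|w\|_\infty^3N), \label{Hw}\\
|\dot N|&\le C\|w\|_\infty^{2m-1}\|\nabla w\|_2^2+C\|w\|_\infty^{2m+1}N. \label{Ndot}
\end{align}
Here $\Gamma(w)_j=\sum_ac_aw_{j+a_1}\bar w_{j+a_2}w_{j+a_3}$, with rapidly decreasing $c_a$.

On constant sequences the construction reduces to the Birkhoff normal form of one Morse oscillator, whose energy in terms of the action is $\mu I-I^2/2$. Therefore $\sum c_a=-1$, and
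\begin{equation}
\|\Gamma(w)+|w|^2w\|_2\le C\|w\|_\infty^2\|\nabla w\|_2. \label{cubic}
\end{equation}
Last, (\ref{close}) and the decay of the kernels of $\Omega^{\pm1/2}$ give, for $E=O(\varepsilon)$ and uniformly in time,
\begin{equation}
\sum_{|j|\le Rn}e_j\le C\sum_{|j|\le2Rn}|w_j|^2+o(E), \label{window}
\end{equation}
and the same inequality with $e_j$ and $|w_j|^2$ exchanged.

\subsection{Analysis of the supercritical kicks}

We first control the gradient through $H-\mu N$, a device used for example in Refs.~\cite{BCP,PPP}. For the kick (\ref{kick}), $w$ is even in $j$ and $N\le C\varepsilon$ at all times. The quantity $K=\langle w,(\Omega-\mu)w\rangle$ is comparable to $\|\nabla w\|_2^2$, and $K(0)\le C\varepsilon^3$ by (\ref{close}). Since $\|w\|_\infty^2\le C\|w\|_2\|\nabla w\|_2$, Eq.~(\ref{Hw}) gives
\[
H-\mu N=K+O(\varepsilon^{3/2}K^{1/2}).
\]
As long as $|N(t)-N(0)|\le\varepsilon^3$, we thus have $K\le C\varepsilon^3$ and $\|w\|_\infty\le C\varepsilon$, and (\ref{Ndot}) gives $|\dot N|\le C\varepsilon^{2m+2}$. By continuity, for small $c$ and $t\le cn^{2m-1}$,
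\begin{equation}
K\le C\varepsilon^3,\qquad\|w\|_\infty\le C\varepsilon,\qquad|N(t)-N(0)|\le Cc\,\varepsilon^3, \label{apriori}
\end{equation}
with $C$ independent of $c$.

Define the even envelope $U$, with Fourier transform supported in $|k|\le\pi/\varepsilon$, by
\[
w_j(t)=\varepsilon\mu^{-1/2}e^{-i\mu t}U(\varepsilon j,T).
\]
Then $\|U\|_2^2=\mu N/\varepsilon$ and $\|U\|_{H^1}\le C$, and $U(\cdot,0)\to if$ in $H^1$ by (\ref{close}). We claim that
\begin{equation}
\left\|iU_T+U_{XX}+2|U|^2U\right\|_{H^{-2}}\le C\varepsilon. \label{resid}
\end{equation}

The linear part of (\ref{eqw}) has the symbol $\lambda(k)=2\mu\varepsilon^{-2}[\omega(\varepsilon k)-\mu]$, and $|\lambda-k^2|\le C\varepsilon^2k^4\le C\varepsilon|k|^3$. This error is $O(\varepsilon)$ from $H^1$ to $H^{-2}$. The remainders in (\ref{eqw}) and (\ref{cubic}) are $O(\varepsilon^{7/2})$ in $\ell^2$, which becomes $O(\varepsilon)$ in $L^2$ after rescaling. Finally, $|U|^2U$ and its band-limited interpolant are bounded in $H^1$ and agree on the grid. They differ by $O(\varepsilon)$ in $L^2$, by Poincar\'e's inequality. This proves (\ref{resid}).

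We now use the Zakharov-Shabat coefficient at an imaginary spectral point, as in Refs.~\cite{KVZ,KT}. For $\eta>0$ define $\phi$ and $\psi$ by
\begin{align}
\phi_1'&=U\phi_2,&\phi_2'&=-2\eta\phi_2-\bar U\phi_1,&\phi(-\infty)&=(1,0), \label{jost}\\
\psi_1'&=2\eta\psi_1+U\psi_2,&\psi_2'&=-\bar U\psi_1,&\psi(+\infty)&=(0,1). \notag
\end{align}
In integral form,
\begin{equation}
\phi_2(X)=-\int_{-\infty}^Xe^{-2\eta(X-Y)}\bar U\phi_1\,dY,\qquad\phi_1(X)=1+\int_{-\infty}^XU\phi_2\,dY. \label{volt}
\end{equation}
The Volterra series converges for $U\in L^2$, depends smoothly on $U$, and gives $|\phi_1|\le\exp(\|U\|_2^2/2\eta)$. Likewise $\psi_2$ is bounded. The components $\phi_2$ and $\psi_1$ lie in $L^2\cap L^\infty$ and vanish at $\pm\infty$. The coefficient is the constant Wronskian
\[
a(U)=\phi_1\psi_2-\phi_2\psi_1=\phi_1(+\infty).
\]

Put $g_1=\phi_1\psi_1$, $g_2=\phi_2\psi_2$ and $h=\phi_1\psi_2+\phi_2\psi_1$. Then $h(\pm\infty)=a$ and
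\begin{equation}
g_1'=2\eta g_1+Uh,\qquad g_2'=-2\eta g_2-\bar Uh,\qquad h'=2(Ug_2-\bar Ug_1). \label{gh}
\end{equation}
In particular, a bound on $U$ in $H^1$ bounds $g_1$ and $g_2$ in $H^2$. Integrating the derivative of the Wronskian of solutions for two nearby potentials gives
\[
\delta a=\int(g_2\,\delta U+g_1\,\delta\bar U).
\]
For $\delta U=i(U''+2|U|^2U)$, integration by parts and (\ref{gh}) yield
\[
-i\,\delta a=\int(|U|^2h)'+2\eta\int(U'g_2+\bar U'g_1)=2\eta^2\int h'=0.
\]
Only the error in (\ref{resid}) contributes to $da/dT$, so that $|da/dT|\le C\varepsilon$. Since $2m-1\ge3$, it follows that
\begin{equation}
|a(U(\cdot,T))-a(if)|\le Cc+o(1)\qquad\text{for }t\le cn^3. \label{acons}
\end{equation}

A constant phase does not change $a$, so $a(if)=a(f)$. For the real potential $f$ write $\phi=|\phi|(\cos\vartheta,-\sin\vartheta)$. Then $\vartheta'=f-\eta\sin2\vartheta$ and $\vartheta(-\frac12)=0$. At $\eta=0$ we have $\vartheta(\frac12)=\int f>\pi/2$, while $|\vartheta|<\pi/4$ if $\eta>\max|f|$. By continuity we can fix $\eta>0$ with $a(f)<0$. For small $c$ and large $n$, (\ref{acons}) then gives $a(U)\le a(f)/2<0$.

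This sign forces energy to remain near the origin. Because $U$ is even, $\psi(X)=(\bar\phi_2(-X),\bar\phi_1(-X))$, and so
\[
a(U)=|\phi_1(0)|^2-|\phi_2(0)|^2.
\]
Together with (\ref{volt}), this gives for every $L>0$
\[
\sqrt{|a(f)|/2}\le|\phi_2(0)|\le C\|U\|_{L^2(-L,L)}+Ce^{-2\eta L}.
\]
For a large fixed $L$, the norm $\|U\|_{L^2(-L,L)}$ is bounded below. The $H^1$ bound lets us replace the integral by its Riemann sum, and the converse of (\ref{window}) proves (i).

For (ii), write $\mathcal E(g)=\int(|g'|^2-|g|^4)$. Equations (\ref{Hw}), (\ref{cubic}) and (\ref{apriori}) give
\[
2\mu^2\varepsilon^{-3}(H-\mu N)=\int\lambda|\hat U|^2dk-\int|U|^4dX+O(\varepsilon).
\]
Let $\tilde U$ be $U$ with the wave numbers $|k|>\varepsilon^{-1/2}$ removed. It differs from $U$ by $o(1)$ in $L^2\cap L^\infty$, and $\lambda\ge(1-C\varepsilon)k^2$ on its spectrum. For $t\le cn^{2m-1}$ we conclude that
\begin{equation}
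\mathcal E(\tilde U)\le\mathcal E(f)+Cc+o(1),\qquad\|\tilde U\|_2^2=M+o(1). \label{Etilde}
\end{equation}

The inequality $\|g\|_4^4\le3^{-1/2}\|g'\|_2\|g\|_2^3$ \cite{Nagy} implies $\mathcal E(g)\ge-\|g\|_2^6/12$. If $g$ is even and $g(0)=0$, we can apply this to each half and get $\mathcal E(g)\ge-\|g\|_2^6/48$. Take $g=\tilde U-\tilde U(0)e^{-|X|}$. Then (\ref{Etilde}) gives
\[
C|\tilde U(0)|\ge-M^3/48-\mathcal E(f)-Cc-o(1).
\]
For small $c$, the central amplitude $|U(0,T)|$ is therefore bounded below. By the $H^1$ bound so is $\|U\|_{L^2(-1,1)}$, and (ii) follows.

\section{Delocalization results}\label{sec3}

We prove (iii) and (iv) by contradiction. If either fails, there is a sequence of admissible initial conditions with $n\to\infty$ and $nE\to\alpha$ such that
\begin{equation}
F_R(t)\ge\theta\quad\text{for }0\le t\le\tau_nn^2,\qquad\tau_n\to\infty. \label{contra}
\end{equation}
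Put $\kappa=\sqrt{E/\mu}$. Then $\kappa^2\le C\varepsilon$, and (\ref{Hw}) gives $\|w(t)\|_2\le(1+o(1))\kappa$. No better bound on $\nabla w$ is available. In the next two subsections we work on an arbitrary bounded interval of $T$, on which the constants may depend.

\subsection{Estimates for the lattice waves}

Let $P_\rho$ be the orthogonal projection on the wave numbers with group speed $|\omega'(k)|\le\rho$. Fix $\rho_0$ so small that $\{|\omega'|\le3\rho_0\}$ consists of two arcs, around $0$ and $\pi$, on which $\omega''\ne0$. Free waves $y=e^{-it\Omega}y_0$ and $\tilde y=e^{-it\Omega}\tilde y_0$ of unit $\ell^2$ norm satisfy
\begin{align}
\|y\|_{L^6_t\ell^\infty}+\|P_{2\rho_0}y\|_{L^4_t\ell^\infty}&\le C, \label{L1}\\
\sup_j\|((1-P_\rho)y)_j\|_{L^2_t}&\le C\rho^{-1/2}, \label{L2}\\
\|P_\rho y\cdot(1-P_{\rho'})\tilde y\|_{L^2_t\ell^2}&\le C(\rho'-\rho)^{-1/2},\qquad\rho<\rho'. \label{L3}
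\end{align}

These estimates are standard (compare Ref.~\cite{SK}), and we recall the reasons. Differentiating $\omega\omega'=\sin k$ twice shows that $\omega''$ and $\omega'''$ have no common zero. Van der Corput's lemma then gives the decay $|t|^{-1/3}$, and $|t|^{-1/2}$ on the two arcs, and the $TT^*$ argument gives (\ref{L1}). Estimate (\ref{L2}) is Plancherel's theorem in $t$ after the substitution $k\mapsto\omega(k)$. For (\ref{L3}), fix the total wave number $k_0$ and substitute $k\mapsto\omega(k)+\omega(k_0-k)$. The Jacobian is at least $\rho'-\rho$. Almost every value is taken a bounded number of times, since its preimages are zeros of a trigonometric polynomial of bounded degree.

Call an interval $I$ \emph{short} if $|I|\le\delta\varepsilon^{-3/2}$, and set $x=\int_I\|w\|_\infty^2dt$. Duhamel's formula and (\ref{L1}) give
\[
x\le|I|^{2/3}\|w\|_{L^6(I)\ell^\infty}^2\le C\delta^{2/3}(1+x)^2.
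\]
For small $\delta$, continuity gives $x\le1$. The function $\zeta=e^{it\Omega}w$ then has total variation at most $C\kappa$ in $\ell^2$ on $I$. By Minkowski's inequality, $w$ and its Fourier projections may replace a free wave in (\ref{L1})--(\ref{L3}) on $I$, at the cost of a factor $C\kappa$.

Our time interval is covered by $O(\varepsilon^{-1/2})$ short ones. Hence
\begin{equation}
\int\|w\|_\infty^3dt\le C\varepsilon^{-1/2}\varepsilon^{-3/4}\kappa^3\le C\varepsilon^{1/4},\qquad\int\|\mathcal R\|_2\,dt\le C\varepsilon^{1/4}\kappa. \label{rem}
\end{equation}
Let $w^\sharp=(1-P_{\rho_0})w$ be the fast part of $w$, and let $B$ be any block of $n$ sites. On a short interval, $\int\sum_B|w_j^\sharp|^2\le C\varepsilon^{-1}\kappa^2$ by (\ref{L2}), and $\int\sum|w_j^\sharp|^8\le C\kappa^8$ by (\ref{L1}). Applying H\"older's inequality and summing over the intervals gives
\begin{equation}
\int\sum_{j\in B}|w_j^\sharp|^3dt\le C\varepsilon^{-1/2}\varepsilon^{-5/6}\kappa^3. \label{fast}
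\end{equation}

For the slow part we need an estimate that loses no power of $\varepsilon$. On an interval $J$ of length $\delta\varepsilon^{-2}$ we use the norm
\[
\|\zeta\|_V=\sup_J\|\zeta\|_2+\sup_{t_0<t_1<\cdots}\Big(\sum_l\|\zeta(t_{l+1})-\zeta(t_l)\|_2^2\Big)^{1/2}.
\]
By the embedding $V^2\subset U^4$ (Corollary 2.6 of Ref.~\cite{HHK}), any $L^4_t$ estimate for free waves also holds for $e^{-it\Omega}\zeta(t)$ with continuous $\zeta$, with $C\|\zeta\|_V$ in place of $\|y_0\|_2$.

Put $Q(\rho)=\|P_\rho\zeta\|_V$. Take $\rho_0\le\rho<\rho'\le2\rho_0$ and write $\tilde w=(1-P_{\rho'})w$. We estimate the terms of Duhamel's formula for $P_\rho\zeta$. The initial value and $\mathcal R$ contribute at most $C\kappa$.

Every term of $\Gamma(w)-\Gamma(\tilde w)$ contains a factor $P_{\rho'}w$, so that
\[
\|\Gamma(w)-\Gamma(\tilde w)\|_{L^{4/3}(J)\ell^1}\le C\kappa^2|J|^{1/2}\|P_{\rho'}w\|_{L^4(J)\ell^\infty}\le C\delta^{1/2}Q(\rho').
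\]
Apply the dual of the $L^4$ estimate in (\ref{L1}) to each interval of a partition, and use $\ell^{4/3}\subset\ell^2$. For small $\delta$, these terms contribute at most $Q(\rho')/2$.

In $\Gamma(\tilde w)$, every factor travels faster than the output. Let $I'$ be a subinterval of a short interval $I$. Pairing with a free wave $P_\rho y$ and applying (\ref{L3}) to one factor gives
\[
\Big\|\int_{I'}e^{it\Omega}P_\rho\Gamma(\tilde w)\,dt\Big\|_2\le\frac{C\kappa^2}{(\rho'-\rho)^{1/2}}\Big(\int_{I'}\|\tilde w\|_\infty^2dt\Big)^{1/2}.
\]
The last integral is additive in $I'$ and is at most $C$ on $I$. Each short interval therefore contributes $C\kappa^2(\rho'-\rho)^{-1/2}$ to the $V$ norm. There are $O(\varepsilon^{-1/2})$ of them, and $\kappa\varepsilon^{-1/2}\le C$. Altogether,
\[
Q(\rho)\le C\kappa(\rho'-\rho)^{-1/2}+\tfrac12Q(\rho').
\]
We iterate this along $\rho_l=(2-2^{-l})\rho_0$. Since $Q(\rho_l)\le Q(2\rho_0)<\infty$ and $\sum2^{-l}2^{l/2}$ converges,
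\begin{equation}
\|P_{\rho_0}\zeta\|_V\le C\kappa. \label{slow}
\end{equation}
A bounded number of intervals $J$ covers our time interval, so (\ref{slow}) holds on all of it.

\subsection{Macroscopic envelopes}

Regard $W=w_j/(\kappa\sqrt\varepsilon)$ as a step function of $X$, so that $\|W\|_2\le1+o(1)$. Separating the two arcs, we write
\begin{equation}
W=e^{-i\mu t}u_n+(-1)^je^{-i\nu t}v_n+W^\sharp. \label{split}
\end{equation}
By (\ref{fast}), $\iint|W^\sharp|^3dX\,dT\le C\varepsilon^{1/6}$ on every window of unit length. By (\ref{slow}) and (\ref{L1}), $u_n$ and $v_n$ are bounded in $L^\infty_TL^2_X\cap L^4_TL^\infty_X$, and hence in $L^6_{T,X}$.

These two sequences are also locally compact. Interpolate (\ref{L2}) with the conservation of the $\ell^2$ norm, and then use (\ref{slow}). This shows that the part of $u_n$ or $v_n$ with $|\omega'|>\Lambda\varepsilon$ is $O(\Lambda^{-1/4})$ in $L^4_TL^2_X$ on a unit window. The remaining part has rescaled wave numbers $O(\Lambda)$. A shift by $b$ in $X$ changes it by $O(\Lambda(|b|+\varepsilon))$ in $L^2_{T,X}$. A shift by $b$ in $T$ changes it by $O(\Lambda^2|b|+|b|^{1/2})$, because
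\[
\int\|\zeta(T+b)-\zeta(T)\|_2^2\,dT\le|b|\,\|\zeta\|_V^2
\]
for any $\zeta$, and in particular for $P_{\rho_0}\zeta$. The Kolmogorov-Riesz theorem and a diagonal argument give a subsequence with $u_n\to u$ and $v_n\to v$ in $L^2_{\rm loc}(\mathbb R\times[0,\infty))$. By the $L^6$ bound, the convergence also holds in $L^3_{\rm loc}$.

Now test (\ref{eqw}) against a smooth, compactly supported function of $(X,T)$, multiplied by $e^{i\mu t}$ or by $(-1)^je^{i\nu t}$. The linear terms converge by Taylor expansion of $\omega$ at $0$ and $\pi$, and $\mathcal R$ disappears by (\ref{rem}). The cubic term becomes $2nE\,\Gamma(W)$. We can pass to the limit in each of its shifted products separately, because $\sum|c_a|<\infty$ and $W$ is bounded in $L^3$ uniformly over unit windows. On inserting (\ref{split}), the products containing $W^\sharp$ tend to zero. So do those left with a factor $(-1)^j$ or $e^{\pm2i(\nu-\mu)t}$, by the Riemann-Lebesgue lemma. What remains is
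\begin{align}
iu_T+u_{XX}+\alpha\,(2|u|^2+b_1|v|^2)\,u&=0, \label{system}\\
iv_T-(\mu/\nu)v_{XX}+\alpha\,(b_2|u|^2+b_3|v|^2)\,v&=0. \notag
\end{align}
The constants $b_l$ depend only on $\mu$, and are real because the quartic Hamiltonian is real. The nonlinear terms lie in $L^2_TL^2_X$ on bounded time intervals. Duhamel's formula therefore holds, and Gronwall's inequality gives uniqueness in this class.

The initial values $u_0$ and $v_0$ are the weak $L^2$ limits of $W(\cdot,0)$ and $(-1)^jW(\cdot,0)$. In these limits $w$ may be replaced by $z$, and $\Omega$ acts as $\mu$ and as $\nu$, respectively. Thus $u_0$ and $v_0$ are supported in $[-\frac12,\frac12]$ and have $L^2$ norm at most one. Finally, (\ref{contra}) and (\ref{window}) imply
\begin{equation}
\int_{T_0}^{T_0+1}\!\!\int_{|X|\le2R+1}(|u|^2+|v|^2)\,dX\,dT\ge\theta/C\qquad\text{for all }T_0\ge0, \label{stay}
\end{equation}
with $C$ independent of $T_0$. To reach a contradiction, it is enough to show that $u$ and $v$ tend to zero uniformly as $T\to\infty$.

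\subsection{Decay of the envelopes}

Consider first (iii). The alternating sum of a finite monotone sequence is at most twice its largest modulus. Over any interval of sites, the Cauchy-Schwarz inequality then gives
\[
\Big|\sum(-1)^j\xi_j\Big|\le2\sqrt{s_n}\,\|\xi\|_2,
\]
and similarly for $p$. After rescaling, this bound is $O(\sqrt{s_n/n})$. Hence $v_0=0$, and so $v=0$. If $\alpha=0$, then $u$ solves the free equation with integrable data and decays. Otherwise $U=\sqrt\alpha\,u$ solves $iU_T+U_{XX}+2|U|^2U=0$, with
\[
\|U(\cdot,0)\|_1\le\sqrt\alpha<\pi/2.
\]
For a kick with $\int|f|<\pi/2$ we have directly $v_0=0$ and $U(\cdot,0)=if$, so again $\|U(\cdot,0)\|_1<\pi/2$.

Such a potential has no eigenvalues \cite{KS} and no real zeros of $a$. Indeed, take any complex $\eta$ with ${\rm Re}\,\eta\ge0$ in (\ref{jost}). The ratio $r=\phi_2/\phi_1$ obeys $r'=-2\eta r-\bar U-Ur^2$, so $(\arctan|r|)'\le|U|$. Thus $r$ stays finite, and $a=\exp\int Ur\ne0$.

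We now use the theorem on pure radiation in Sec.~3 of Cuccagna and Pelinovsky \cite{CP}. It states that if $(1+|X|)U(X,0)\in L^2$ and $a$ has no zero in the closed half-plane, then $\|U(\cdot,T)\|_\infty=O(T^{-1/2})$ as $T\to\infty$. This contradicts (\ref{stay}) and proves (iii).

For (iv) we adapt the small-data argument of Hayashi and Naumkin \cite{HN}. Write (\ref{system}) as $i\partial_Ty_l+d_ly_l''+\alpha V_ly_l=0$, with $(y_1,y_2)=(u,v)$ and real potentials $V_l$. Set
\[
J_l=X+2id_lT\partial_X,\qquad s=\sum_l\|y_l\|_\infty,\qquad G=\sum_l\|J_ly_l\|_2.
\]
The operator $J_l$ commutes with $i\partial_T+d_l\partial_X^2$, and $d_lT\partial_X|y_l|^2={\rm Im}(\bar y_lJ_ly_l)$. Hence $G'\le C\alpha s^2G$. For small $\alpha$, the Strichartz estimate bounds $\int_0^1s^2dT$, and therefore $G(1)\le C$.

For $T\ge1$, let $Y_l$ be the Fourier transform of $e^{-id_lT\partial_X^2}y_l$, and put $S_l=\exp(-i\partial_k^2/4d_lT)$. The explicit form of the free propagator gives $\|Y_l'\|_2\le G$ and
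\[
|y_l(2d_lTk)|=\frac{|S_lY_l(k)|}{\sqrt{2|d_l|T}},\qquad i\partial_TY_l=-\alpha S_l^{-1}\left[V_l(2d_lTk)\,S_lY_l\right].
\]
The $k$-derivative of the bracket has $L^2$ norm at most $Cs^2G$. Also $\|(S_l^{\pm1}-1)g\|_\infty\le CT^{-1/4}\|g'\|_2$, by the Cauchy-Schwarz inequality. With $S_l^{\pm1}$ replaced by the identity, the equation would conserve $|Y_l|$. Consequently
\[
\big|\partial_T|Y_l|\big|\le C\alpha s^2T^{-1/4}G,\qquad\sqrt T\,s\le C\sum_l\|Y_l\|_\infty+CT^{-1/4}G.
\]

Suppose that $\sqrt T\,s\le L$ on $[1,T_1]$ and that $\alpha L^2$ is small. Then $G\le CT^{1/8}$ there. The first inequality integrates to $\|Y_l\|_\infty\le C$, and the second gives $\sqrt T\,s\le C_1$, with $C_1$ independent of $L$. Choose $L>2C_1$ large enough to cover $T=1$, and then choose $A_0$ small. By continuity, $s\le C_1T^{-1/2}$ for all $T\ge1$ whenever $\alpha\le A_0$. This contradicts (\ref{stay}) and proves (iv).

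\section{Discussions and conclusion}

The threshold (\ref{law}) does not depend on the Morse parameter. It holds even for $\mu\le2/\sqrt3$, where every frequency below the band has a multiple inside it and the existence theorems for breathers do not apply. For a kick of fixed even, nonnegative shape, statements (i) and (iii) locate the transition exactly, at the total impulse $\sum p_j=\pi/\sqrt2$. With the energy unit estimated in Ref.~\cite{DDPR}, the threshold is about $4.9\times10^{-3}$ eV divided by $n$.

The sharp constant cannot be obtained from the sign of the Hamiltonian. A shape that vanishes at $\pm\frac12$ obeys $\|f\|_\infty^2\le\frac14\|f'\|_2^2$, so $\mathcal E(f)<0$ requires $M>4$. All the kicks that we localize with $\pi^2/4<M<4$ have positive $\mathcal E$. Where the Hamiltonian is sufficiently negative, the proven lifetime is longer: at $\mu=6.3$ we have $m=21$, and (ii) gives a time of order $n^{41}$.

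Our results are asymptotic in $n$, and we have not estimated the constants. They therefore neither prove nor contradict the values found in Ref.~\cite{DDPR} for one and three oscillators. Even so, Eq.~(\ref{law}) gives $2.47$ for $n=1$ and $0.82$ for $n=3$, close to the ranges $2$--$2.3$ and $0.6$--$0.75$ reported there from simulations.

Two questions remain open. Our lifetimes are lower bounds, and we do not know whether localization lasts forever. Also, for profiles with a number of turning points of order $n$, we have only placed the threshold between $A_0/n$ and $\pi^2/(4n)$. Such profiles can excite the upper band edge, and whether this lowers the constant is a question about the system (\ref{system}).

\begin{thebibliography}{99}
\bibitem{PB} M. Peyrard and A. R. Bishop, Phys. Rev. Lett. \textbf{62}, 2755 (1989).
\bibitem{DDPR} J. De Luca, E. Drigo Filho, A. Ponno and J. R. Ruggiero, \emph{Energy localization in the Peyrard-Bishop DNA model}, Phys. Rev. E \textbf{70}, 026213 (2004).
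\bibitem{FW} S. Flach and C. R. Willis, Phys. Rep. \textbf{295}, 181 (1998).
\bibitem{MA} R. S. MacKay and S. Aubry, Nonlinearity \textbf{7}, 1623 (1994).
\bibitem{Bam} D. Bambusi, Nonlinearity \textbf{9}, 433 (1996).
\bibitem{PPP} D. E. Pelinovsky, T. Penati and S. Paleari, in \emph{Mathematics of Wave Phenomena} (Birkh\"auser, 2020), p. 251.
\bibitem{JSC} G. James, B. S\'anchez-Rey and J. Cuevas, Rev. Math. Phys. \textbf{21}, 1 (2009); arXiv:0710.4114.
\bibitem{FKM} S. Flach, K. Kladko and R. S. MacKay, Phys. Rev. Lett. \textbf{78}, 1207 (1997).
\bibitem{KEDS} P. G. Kevrekidis, J. A. Espinola-Rocha, Y. Drossinos and A. Stefanov, Phys. Lett. A \textbf{372}, 2247 (2008); arXiv:0711.1895.
\bibitem{KKFA} G. Kopidakis, S. Komineas, S. Flach and S. Aubry, Phys. Rev. Lett. \textbf{100}, 084103 (2008).
\bibitem{ZS} V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP \textbf{34}, 62 (1972).
\bibitem{Kiv} Yu. S. Kivshar, J. Phys. A \textbf{22}, 337 (1989).
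\bibitem{KS} M. Klaus and J. K. Shaw, SIAM J. Math. Anal. \textbf{34}, 759 (2003).
\bibitem{GM} J. Giannoulis and A. Mielke, Discrete Contin. Dyn. Syst. B \textbf{6}, 493 (2006).
\bibitem{KOVW} R. Killip, Z. Ouyang, M. Visan and L. Wu, \emph{Continuum limit for the Ablowitz-Ladik system}, arXiv:2206.02720.
\bibitem{Ouy} Z. Ouyang, \emph{Lattice approximations to NLS}, arXiv:2410.18949.
\bibitem{BCP} D. Bambusi, A. Carati and A. Ponno, Discrete Contin. Dyn. Syst. B \textbf{2}, 109 (2002).
\bibitem{KVZ} R. Killip, M. Visan and X. Zhang, Geom. Funct. Anal. \textbf{28}, 1062 (2018).
\bibitem{KT} H. Koch and D. Tataru, Duke Math. J. \textbf{167}, 3207 (2018).
\bibitem{Nagy} B. Sz.-Nagy, Acta Sci. Math. (Szeged) \textbf{10}, 64 (1941).
\bibitem{SK} A. Stefanov and P. G. Kevrekidis, Nonlinearity \textbf{18}, 1841 (2005).
\bibitem{HHK} M. Hadac, S. Herr and H. Koch, Ann. Inst. H. Poincar\'e C \textbf{26}, 917 (2009); arXiv:0708.2011.
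\bibitem{CP} S. Cuccagna and D. E. Pelinovsky, Appl. Anal. \textbf{93}, 791 (2014); arXiv:1302.1215.
\bibitem{HN} N. Hayashi and P. I. Naumkin, Amer. J. Math. \textbf{120}, 369 (1998).
\end{thebibliography}

\end{document}
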